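\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[round]{natbib}

\newcommand{\E}{{\rm E}}
\renewcommand{\P}{{\rm P}}
\newcommand{\Po}{{\rm Po}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xb}{{\bar X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Cooperative coinfection on \ER\ graphs:\\ the hybrid phase transition and its tricritical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two SIR (susceptible $\to$ infective $\to$ recovered) diseases spread in discrete time on an \ER\ graph with mean degree $\mu>1$, starting from one doubly infected individual. A contact transmits with probability $p$, or with a larger probability $q$ if its target has already had the other disease. Cai, Chen, Ghanbarnejad and Grassberger predicted from simulations that, for large $q$, the transition at $p_c=1/\mu$ is hybrid: the probability of a large outbreak is continuous in $p$, but the fraction it infects jumps. We prove this prediction and find the tricritical point exactly. The fraction infected is discontinuous at $p_c$ if $q/(1-q)^2>2\mu/(\mu-1)^2$, and continuous if the reverse strict inequality holds. The two diseases may also have different values of $q$. The proof adapts a construction that Ball and Britton introduced for epidemics with preventive rewiring.
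\end{abstract}

\section{Introduction}
\label{sec:intro}

Most stochastic epidemic theory concerns a single pathogen. In the standard models, an epidemic that is just above threshold is unlikely to take off, and infects only a small fraction of the population if it does. However, one infection can make its host more vulnerable to another, as with influenza and bacterial pneumonia. It is natural to ask whether two such diseases can cause a large outbreak when each is barely able to spread alone.

\citet{CGCG13} proposed a system of differential equations for two cooperating SIR diseases. They found that the final size is discontinuous when prior infection by one disease more than doubles susceptibility to the other; see also \citet{ZMG19}. \citet{CCGG15} and \citet{GCGC16} then simulated a stochastic version on networks, started from one doubly infected individual. They found no discontinuity on trees. On \ER\ graphs with strong cooperation they observed a \emph{hybrid} transition, in which the probability of a large outbreak grows continuously from zero while its relative size jumps. They attributed this to long cycles, along which the two diseases meet after spreading separately.

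To our knowledge this prediction has not been proved for any parameter values, and no exact criterion for the discontinuity has been proposed. \citet{CCC17} use a heterogeneous mean-field approximation. \citet{MC20} apply message passing to a modified model, noting that correlations obstruct its use for the original one. \citet{NF13} treat diseases that spread one after the other. The closest rigorous work is that of \citet{MLBY26}, who prove, in continuous time, that cooperation does not change the epidemic threshold on a Galton--Watson tree. They leave random graphs for future work. The discontinuity cannot be detected on the tree, since it arises only once a positive fraction of the population has been infected.

In this paper we prove that the hybrid transition occurs for every mean degree $\mu>1$. We also determine the tricritical point, that is, the strength of cooperation that separates continuous from discontinuous transitions. It differs from the mean-field value.

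Our starting point is the method by which \citet{BB22} proved a discontinuity for a single disease on a network with preventive rewiring. They build the graph and the epidemic together, and hold unused edges in a pool whose end points are left undecided. They measure time by the number of infections, and the sign of a second-order term in the number of infectious edges then determines the type of transition. (For earlier joint constructions and time changes, see \citet{Neal03} and \citet{Watson80}.) Here the role of their pool of rewired edges is played by the edges along which one disease has failed, and which the other may still use.

Two further arguments are needed. First, a disease that meets the trail of the other can travel both up and down its transmission tree, so the size of the pool is not enough information. We count suitable pairs of pool edges instead. Second, one disease may peak long before the other. For the upper bound we find a combination of counts that does not depend on the order of infections. For the lower bound we show that the delay between the diseases is too short for either to die out before the other revives it.

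Section~\ref{sec:main} contains the model, the results and the construction. Section~\ref{sec:comp} compares the results with earlier approximations and Section~\ref{sec:heur} explains the criterion informally. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} lists some remaining questions.

\section{The model, results and construction}
\label{sec:main}

\subsection{The network epidemic model with two cooperating diseases}
\label{sec:model}

The population is the vertex set of $G(n,\mu/n)$, where $\mu>1$. The diseases are $A$ and $B$. We write $X$ for either of them and $\Xb$ for the other. Let $p_c=1/\mu$, fix $q_A,q_B\in(p_c,1]$, and let $0<p<\min(q_A,q_B)$. For each disease and each of its two directions, every edge carries an independent ${\rm U}(0,1)$ \emph{mark}. In a given direction, the edge is \emph{$X$-strong} if its mark for $X$ is at most $p$, and \emph{$X$-open} if that mark is at most $q_X$.

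At time $0$ one individual acquires both diseases. An individual who acquires $X$ at time $t$ contacts each of its neighbours at time $t+1$, and is then immune to $X$. A neighbour who has never had $X$ acquires it if, in the direction of the contact, either the edge is $X$-strong, or the edge is $X$-open and the neighbour has already acquired $\Xb$.

A convention is needed for contacts made at the same time. Each individual has a real \emph{rank} for each disease. The pairs of ranks are i.i.d., with an arbitrary fixed law on $\mathbb{R}^2$, and are independent of the graph and the marks. Contacts made at the same time are resolved in increasing order of the sender's rank for the disease concerned, those of equal rank simultaneously. Constant ranks give synchronous updating, and independent uniform ranks give updating in random order. The symmetric case $q_A=q_B$ is the setting of \citet{CCGG15}.

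\subsection{Results}
\label{sec:results}

Let $N$ be the number of individuals who ever acquire at least one disease, and $N_{AB}$ the number who acquire both. A \emph{joint outbreak} occurs if each disease infects at least $\log n$ individuals. The first result gives the continuous half of the hybrid transition. Its assertion about the threshold is a discrete-time counterpart of the theorem of \citet{MLBY26}.

\begin{theorem}
\label{thm:prob}
As $n\to\infty$, the probability of a joint outbreak converges to a limit $\pi(p)$. If $p\le p_c$, then $\pi(p)=0$ and $N$ is bounded in probability. If $p>p_c$, then $\pi(p)>0$, and $\pi(p)\to0$ as $p\downarrow p_c$. If also $q_A,q_B<1$, then $\pi(p)/(p-p_c)^2$ has a finite positive limit as $p\downarrow p_c$.
\end{theorem}

The size of a joint outbreak is governed by the constants
\begin{equation}
\label{eq:c}
c_X=\frac{(\mu-1)^2}{\mu}\,\frac{q_X}{(1-q_X)^2}-1\qquad(X=A,B),
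\end{equation}
with $c_X=\infty$ if $q_X=1$. They are positive because $q_X>p_c$. Our main result is the following.

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item[(a)] If $c_Ac_B>1$, there exist $\tau_0>0$ and $p_0>p_c$ such that, for every $p\in(p_c,p_0)$,
\[
\lim_{n\to\infty}\P(N_{AB}\ge\tau_0n\mid\text{joint outbreak})=1.
\]
\item[(b)] If $c_Ac_B<1$, there exist $C_0<\infty$ and $p_0>p_c$ such that, for every $p\in(p_c,p_0)$,
\[
\lim_{n\to\infty}\P\bigl(N\le C_0(p-p_c)n\bigr)=1.
\]
\end{enumerate}
The constants depend only on $\mu$, $q_A$ and $q_B$.
\end{theorem}

Since $N_{AB}\le N$, both $N/n$ and $N_{AB}/n$ jump at $p_c$ in case (a), and neither jumps in case (b). Solving $c_X=1$ gives the tricritical point of the symmetric model.

\begin{cor}
\label{cor:sym}
Suppose that $q_A=q_B=q$, and let
\[
q_*(\mu)=\frac{(\mu+1)^2-\sqrt{(\mu+1)^4-16\mu^2}}{4\mu}\in(p_c,1).
\]
The transition at $p_c$ is hybrid if $q>q_*(\mu)$ and continuous if $q<q_*(\mu)$.
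\end{cor}

\begin{rmk}
The criterion does not involve the ranks, so it is the same for synchronous and random-order updating. It also shows that the help must be mutual: for any $q_A<1$, the transition is continuous when $q_B$ is close enough to $p_c$. We do not decide the boundary case $c_Ac_B=1$.
\end{rmk}

\subsection{Construction}
\label{sec:constr}

Let $\mu_n=\mu/(1-\mu/n)$. We construct the epidemic on the multigraph $G^*$ in which the numbers of edges between distinct individuals are independent $\Po(\mu_n/n)$ variables. Parallel edges have independent marks.

Take a Galton--Watson tree $\cT$ with $\Po(\mu_n)$ offspring, and give it ranks and marks as above. The parent end of an edge is its \emph{owner}. The direction away from the owner is \emph{outward} and the other is \emph{inward}. Each edge also receives an independent \emph{label}, uniform on $\{1,\dots,n\}$.

Nodes of $\cT$ are turned into infected individuals $v_1,v_2,\dots$, one at each \emph{step}. Step $1$ takes place at time $0$. It makes the root into $v_1$ and applies (iii) below. At time $t+1$, a live edge is \emph{due} if, for some $X$, it is outward $X$-strong and its owner acquired $X$ at time $t$. Steps are performed for as long as some live edge is due. Step $k$ is as follows.
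\begin{enumerate}
\item[(i)] The first due edge in lexicographic order is \emph{fired}. It ceases to be live, and its child end becomes $v_k$.
\item[(ii)] Every other live edge with label $k$ is \emph{redirected}. It ceases to be live, and its child end is moved to $v_k$. It keeps its marks and is now called a \emph{cross edge}.
\item[(iii)] The child edges of $v_k$ with labels at most $k$ are \emph{discarded}. The others become \emph{live}.
\end{enumerate}
When no live edge is due, the contacts made at time $t+1$ along fired edges and cross edges are resolved as in Section~\ref{sec:model}.

This has the law of the epidemic on $G^*$. Indeed, explore $G^*$ by revealing, for each newly infected individual, its edges to earlier individuals and the number and marks of its other edges, but not their far ends. After $k-1$ individuals, these far ends are independent and uniform on the other $n-k+1$ individuals, among whom no edge has been examined. A susceptible is first infected exactly when it receives a contact along a strong edge. When such an edge is followed, each other undecided edge has the same far end with probability $1/(n-k+1)$, independently, as in (ii). The new individual has $\Po(\mu_n(1-k/n))$ further edges, as in (iii).

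We give each node a \emph{colour}, $A$ or $B$, the root having colour $A$. A child edge of a node of colour $X$ is \emph{primary} if it is outward $X$-strong, and \emph{spare} otherwise. A spare edge that is outward $\Xb$-strong is an \emph{exit}. Colour is preserved across primary edges and reversed across spare edges. Only primary edges and exits can be fired. Let $T(v)$ be the time at which $v$ is first infected. Induction on the steps gives the following fact.
\begin{quote}
(F) An individual $v$ of colour $X$ acquires $X$ at time $T(v)$. None of its primary edges is live at the end of time $T(v)+1$, and those that are fired are fired at that time.
\end{quote}

After step $k$, let $N^X_k$ be the number of individuals of colour $X$, and $W^X_k$ the number of them that were created by firing an exit. Let $Y^X_k$ and $L^X_k$ be the numbers of primary edges with an owner of colour $X$ that are, respectively, live and redirected. Put $Y_k=Y^A_k+Y^B_k$ and $W_k=W^A_k+W^B_k$. Let $N(t)$ be the number of steps made by the end of time $t$, and write $Y^X(t)=Y^X_{N(t)}$, and similarly for the other counts. Finally, put
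\[
R=\mu p,\qquad \eps=R-1.
\]

\section{Comparison with earlier approximations}
\label{sec:comp}

In the equations of \citet{CGCG13}, the transition changes type when the ratio of secondary to primary infectivity is $2$. \citet{CCC17} obtain the same ratio for networks whose degrees have sufficiently light tails. Reading this ratio as $q/p$ gives the tricritical value $2/\mu$. By \eqref{eq:c},
\[
1+c_X=\frac{q_X}{p_c}\left(\frac{1-p_c}{1-q_X}\right)^2,
\]
and the squared factor exceeds $1$. Hence $q_*(\mu)<2/\mu$ for every $\mu>1$, although $\mu q_*(\mu)\to2$ as $\mu\to\infty$. For example, $q_*(4)=(25-\sqrt{369})/16\approx0.362$, against a mean-field value of $0.5$. For $\mu\le2$ the mean-field criterion allows no discontinuity, whereas Corollary~\ref{cor:sym} shows that one occurs for $q$ near $1$.

\citet{MC20} obtain the value $2(\mu+1)/(\mu(\mu+2))$. In their model prior infection raises the infectivity of the sender rather than the susceptibility of the target, so there is no conflict with Corollary~\ref{cor:sym}.

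\section{Heuristic argument for the tricritical point}
\label{sec:heur}

Suppose that $\eps$ is small, and that small fractions $a$ and $b$ of the population have colours $A$ and $B$. A new individual of colour $A$ has about $1+\eps-a-b$ live primary edges on average. It also has about $\mu(1-p)q_Ab$ cross edges along which it infects individuals of colour $B$. The transmission tree of $B$ is nearly critical, so a typical member has on average about $j+1$ members at distance $j$. Each such infection therefore spreads to about $\sum_{j\ge0}(j+1)q_A^j=(1-q_A)^{-2}$ individuals, and each of these has about $1-p$ exits. The product of the three factors is approximately $(1+c_A)b$. So the effective reproduction numbers of $A$ and $B$ are approximately
\[
1+\eps-a+c_Ab\qquad\text{and}\qquad1+\eps-b+c_Ba.
\]

If $c_Ac_B>1$, at least one of these exceeds $1$. The epidemic should then be unable to stop while $a+b$ is small, provided that both diseases are still present.

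If $c_Ac_B<1$, consider the scaled numbers $y_A,y_B$ of live primary edges. They satisfy ${\rm d}y_A\approx(\eps-a+c_Ab)\,{\rm d}a$ and ${\rm d}y_B\approx(\eps-b+c_Ba)\,{\rm d}b$. Each depends on the path taken by $(a,b)$, but
\[
c_By_A+c_Ay_B\approx\eps(c_Ba+c_Ab)-\tfrac12(c_Ba^2+c_Ab^2)+c_Ac_B\,ab
\]
does not. The quadratic part is negative definite and the left-hand side is non-negative, so $a+b=O(\eps)$.

\section{Proofs}
\label{sec:proofs}

We write w.h.p.\ for ``with probability tending to $1$ as $n\to\infty$'', all other parameters being fixed. Conditioned on being simple, $G^*$ is distributed as $G(n,\mu/n)$, and
\[
\P(G^*\text{ is simple})=\bigl((1+\mu_n/n){\rm e}^{-\mu_n/n}\bigr)^{\binom n2}\to{\rm e}^{-\mu^2/4}>0.
\]
So an event of vanishing probability in the construction has vanishing probability in the model. This familiar device (cf.\ \citealp{Janson09,BB22}) allows us to prove Theorem~\ref{thm:main} in the construction. For part (a), since $\pi(p)>0$, it is enough to show that the probability of a joint outbreak with $N_{AB}<\tau_0n$ tends to $0$.

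\subsection{Proof of Theorem~\ref{thm:prob}}
\label{sec:tree}

Run the epidemic on a Galton--Watson tree with $\Po(\mu)$ offspring, coloured as above. A node at depth $t$ can be infected only by its parent, and only at time $t$. Let $S_X$ be the event that $X$ infects infinitely many nodes, and put $\pi(p)=\P(S_A\cap S_B)$.

Call an edge \emph{double} if its owner, having acquired both diseases at the same time, would pass both along it to a susceptible who receives no other contact. Given the owner's ranks, this has probability $pq_A$, $pq_B$ or $p^2$. The doubly infected nodes form a Galton--Watson process whose offspring mean is the mean number $\theta$ of double child edges, and
\begin{equation}
\label{eq:theta}
\theta\le R\max(q_A,q_B).
\end{equation}
A singly infected node starts a Galton--Watson process with $\Po(R)$ offspring. Let $\rho$ be its survival probability.

If $R\le1$, all these processes die out. Thus $\pi(p)=0$, and $N$ is bounded in probability by the local convergence of $G(n,\mu/n)$ to the tree. If $R>1$, then $\pi(p)>0$, since two children of the root may start surviving epidemics of $A$ and $B$. For each $g$, $\pi(p)$ is at most the probability that infection reaches depth $g$. This probability is continuous in $p$, and at $p_c$ it tends to $0$ as $g\to\infty$. Hence $\pi(p)\to0$ as $p\downarrow p_c$.

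Suppose that $q_A,q_B<1$, and let $V_X$ be the number of nodes that acquire only $X$ and have a doubly infected parent. For $p$ near $p_c$ the doubly infected process is uniformly subcritical. So $(V_A,V_B)$ has uniformly bounded moments, its law is continuous in $p$, and
\[
\pi(p)=\E\bigl[(1-(1-\rho)^{V_A})(1-(1-\rho)^{V_B})\bigr].
\]
As $\rho\sim2\eps$, the ratio $\pi(p)/\eps^2$ tends to the value of $4\E[V_AV_B]$ at $p_c$, which is finite and positive.

It remains to identify the limit when $R>1$. We use the theorem of \citet{KS66}: the generation sizes of a Galton--Watson process with $\Po(R)$ offspring, divided by $R^t$, converge almost surely to a limit that is positive on survival. Given the tree down to its own depth, a node that acquires $X$ has probability $1-{\rm e}^{-R(1-p)\rho}>0$ of having a child edge that is outward $X$-strong, is not outward $\Xb$-strong, and begins an infinite outward $X$-strong path. The child concerned has colour $X$, whatever the colour of its parent. By L\'evy's zero--one law, almost surely on $S_X$ such a child exists, and then $\liminf_t R^{-t}Y^X(t)>0$. With $t_1=\lceil3\log\log n/\log R\rceil$, we obtain that w.h.p., for each $X$,
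\begin{equation}
\label{eq:start}
\begin{cases}
Y^X(t_1)\ge\log^2n&\text{on }S_X,\\
X\text{ dies out before time $t_1$, with fewer than $\log n$ cases}&\text{off }S_X.
\end{cases}
\end{equation}
The tree down to depth $t_1+1$ has $(\log n)^{O(1)}$ nodes w.h.p. The usual breadth-first exploration therefore couples it with the corresponding neighbourhood in $G(n,\mu/n)$ so that they agree w.h.p. By \eqref{eq:start}, the probability of a joint outbreak tends to $\pi(p)$.

\subsection{Preliminary estimates}
\label{sec:prelim}

From now on we work with the construction and assume that $q_A,q_B<1$. This is automatic in Theorem~\ref{thm:main}(b). In part (a), the only property of $X$-open edges that we use is that they transmit $X$ to anyone who acquired $\Xb$ at an earlier time. So if $q_X=1$, we may lower $q_X$ in the definitions of ``open'' and of $c_X$, keeping $c_X>0$ and $c_Ac_B>1$, and leaving the epidemic itself unchanged.

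We take $0<\eps\le\eps_0$, where $\eps_0\le1$ is so small that $(1+\eps_0)(2q_X-q_X^2)<1$ and $(1+\eps_0)p_c<q_X$ for both $X$. Unless stated otherwise, constants implied by $O(\cdot)$ depend only on $\mu,q_A,q_B$. Put $\Delta=n^{3/5}$. A sum over ``$j\le k:X$'' runs over those $j\le k$ for which $v_j$ has colour $X$.

\paragraph{Clusters.}
A primary edge whose owner has colour $\Xb$ is a \emph{link} if it is $X$-open in at least one direction. The \emph{clusters} are the components into which the links join the nodes of $\cT$. All nodes of a cluster have the same colour. The edges of a cluster $\cC$ are all the child edges of its nodes, and $|\cC|$ is its number of nodes plus its number of edges. A cluster of colour $\Xb$ is a Galton--Watson tree with $\Po(\mu_np(2q_X-q_X^2))$ offspring. So $|\cC|$ has an exponential moment that is bounded uniformly in $\eps$ and large $n$.

A cluster is \emph{started} when its top node becomes an individual. Neither the construction so far nor the clusters started earlier involve the tree below that node. Hence, given all this information, the new cluster has the unconditional law for its colour.

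\paragraph{Martingales.}
Let $\cF_k$ record the ranks, child edges and marks of $v_1,\dots,v_k$, and what has happened to those edges up to step $k$. It determines whether there is a step $k+1$, its time, and the edge fired. Given $\cF_k$, the tree below $v_{k+1}$ is a fresh copy of $\cT$. Let $\cG_k$ be generated by $\cF_k$ and the whole of $\cT$, with its ranks and marks but without its labels. Given $\cG_{j-1}$, the live edges other than the one being fired are redirected at step $j$ independently, each with probability $1/(n-j+1)$. This is at most $2/n$ for $j\le n/2$.

Suppose that $\xi_1,\dots,\xi_n$ are adapted to a filtration $(\mathcal H_j)$ and that $\sum_j\E[\xi_j^2]\le n^{1+o(1)}$. By Doob's inequality, w.h.p.
\begin{equation}
\label{eq:mart}
\Bigl|\sum_{i<j\le k}\bigl(\xi_j-\E[\xi_j\mid\mathcal H_{j-1}]\bigr)\Bigr|\le\Delta\qquad\text{for all }0\le i\le k\le n.
\end{equation}
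We call the sum of the conditional means the \emph{compensator}. We apply \eqref{eq:mart} to a bounded number of sequences, always with $\xi_j=0$ for $j>\min(N,n/2)$. In each case $|\xi_j|$ is bounded by a fixed polynomial in the largest size of a started cluster and the largest number of edges redirected at one step $j\le n/2$. Both are maxima of at most $n$ variables with uniformly bounded exponential moments. (For the second, note that the number of live edges is stochastically at most $\Po(\mu_nn)$.) The moment condition therefore always holds.

An individual is \emph{tied} if it acquires both diseases at the same time. Let $H(t)$ be the number of tied individuals infected by time $t$.

\begin{lem}
\label{lem:basic}
W.h.p.\ the following hold for both $X$, all $0\le i\le k\le\min(N,n/2)$, and all $t$ with $N(t)\le n/2$.
\begin{enumerate}
\item[(a)] The individuals $v_{i+1},\dots,v_k$ have $O(k-i+\Delta)$ child edges. The number of edges discarded or redirected at steps $i+1,\dots,k$ is $O((k-i)k/n+\Delta)$.
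\item[(b)] The clusters started by step $k$ satisfy $\sum|\cC|^4=O(k+\Delta)$. Any $r$ of them satisfy $\sum|\cC|^2=O(\sqrt{r(k+\Delta)})$.
\item[(c)] We have
\begin{equation}
\label{eq:balance}
Y^X_k+L^X_k=\sum_{j\le k:X}\Bigl(\eps-\frac{Rj}{n}\Bigr)+W^X_k+O(\Delta).
\end{equation}
\item[(d)] The tied individuals infected by time $t$ have $\mu H(t)+O(\Delta)$ child edges. Of these, $R(1-p)H(t)+O(\Delta)$ are exits and $\theta H(t)+O(\Delta)$ are double.
\end{enumerate}
\end{lem}

\begin{proof}
Given $\cF_{j-1}$, individual $v_j$ has $\Po(\mu_n)$ child edges, of which $\Po(\mu_nj/n)$ are discarded. So \eqref{eq:mart} gives the bounds on child edges and discarded edges. There are then $O(j+\Delta)$ live edges at step $j$, and \eqref{eq:mart} gives the bound on redirected edges. The first part of (b) is \eqref{eq:mart} applied to the successively started clusters. The second follows by the Cauchy--Schwarz inequality.

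The number of primary edges of $v_j$ that become live is conditionally $\Po(\mu_np(1-j/n))$. Every such edge is later live, redirected or fired. The number fired with an owner of colour $X$ is $N^X_k-W^X_k-1_{\{X=A\}}$. Since $\mu_n=\mu+O(1/n)$, this gives (c).

For (d), note that which individuals are created at time $t$, their order, and which of them are tied do not depend on their own ranks or child edges. We may therefore reveal those ranks and edges, in order of creation, after the contacts at time $t$ have been resolved. Now apply \eqref{eq:mart} in this filtration.
\end{proof}

Adding \eqref{eq:balance} over $X$ and using (a), we get
\begin{equation}
\label{eq:W}
W_k=O(Y_k+k^2/n+\Delta).
\end{equation}

\paragraph{Routes.}
An \emph{$X$-route} is an ordered pair $(e,f)$ of distinct spare edges of one cluster of colour $\Xb$ such that $e$ is inward $X$-open, $f$ is an exit, and the tree path from the owner of $e$ to the owner of $f$ is $X$-open in the direction of travel. The path may have length zero. Let $M^X_k$ be the number of $X$-routes in clusters started by step $k$. Let $\hat M^X_k$ be the number of them for which $e$ and $f$ are both live after step $k$.

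\begin{lem}
\label{lem:routes}
W.h.p., for all $k\le\min(N,n/2)$, both $M^X_k$ and $\hat M^X_k$ equal
\[
\bigl(1+c_X+O(\eps)\bigr)N^\Xb_k+O\Bigl(\sqrt{(Y_k+k^2/n+\Delta)(k+\Delta)}\Bigr).
\]
\end{lem}

\begin{proof}
Consider the $X$-routes whose path has a given node $w$, of colour $\Xb$, as its highest node. Such a route consists of two descending paths from $w$ with different first edges. One has $i\ge0$ primary inward $X$-open edges followed by $e$. The other has $j\ge0$ primary outward $X$-open edges followed by $f$. Since offspring numbers are Poisson, the mean number of these routes is
\begin{align*}
K_X&=\sum_{i,j\ge0}(\mu_npq_X)^{i+j}\cdot\mu_n(1-p)q_X\cdot\mu_n(1-p)p\\
&=\frac{\mu_n^2pq_X(1-p)^2}{(1-\mu_npq_X)^2}=1+c_X+O(\eps),
\end{align*}
for large $n$. Their number depends only on the tree below $w$. So the number of routes in a cluster of colour $\Xb$, minus $K_X$ times its number of nodes, has mean zero. By \eqref{eq:mart}, $M^X_k$ is within $\Delta$ of $K_X$ times the number of nodes in started clusters of colour $\Xb$.

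Call a started cluster \emph{exceptional} if it has a live link, a discarded or redirected edge, or a fired exit. By Lemma~\ref{lem:basic}(a) and \eqref{eq:W}, there are $O(Y_k+k^2/n+\Delta)$ of these. In every other started cluster, all nodes are individuals and all spare edges are live. A cluster has at most $|\cC|^2$ nodes and at most $|\cC|^2$ routes, so Lemma~\ref{lem:basic}(b) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
\label{sec:disc}

Assume that $c_Ac_B>1$. We show that the two diseases are widespread at a common time, that neither can decline quickly, and that the epidemic cannot stall while both are present.

\begin{lem}
\label{lem:sync}
Let $\eta\in(0,1)$ and $t_0=\inf\{t:N(t)\ge n^{1-\eta/2}\}$. W.h.p., if there is a joint outbreak, then $t_0<\infty$ and $\min_XY^X(t_0)\ge n^{1-\eta}$.
\end{lem}

\begin{proof}
In this proof constants may also depend on $p$ and $\eta$. W.h.p.\ $\cT$ can be coupled to agree with the tree of Section~\ref{sec:tree} down to depth $t_1+1$, and none of the $(\log n)^{O(1)}$ edges involved has a label below $\sqrt n$. Then no edge is discarded or redirected by time $t_1$. By \eqref{eq:start}, we may assume that $\log^2n\le Y^X(t_1)\le(\log n)^{O(1)}$ for both $X$, and that $N(t_1)\le(\log n)^{O(1)}$. Also, w.h.p.\ no individual has more than $\log n$ child edges.

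Let $Z^X(t)=N^X(t)-N^X(t-1)$, and fix $\beta\in(0,\frac{\eta}{12}\log R)$. Condition on the history up to the end of a time $t<t_0$ at which both $Y^X(t)\ge\log^2n$ and no individual so far has more than $\log n$ child edges. We claim that, with conditional probability $1-O(\log^{-2}n)$, for both $X$,
\begin{equation}
\label{eq:growth}
Z^X(t+1)\ge{\rm e}^{-\beta}Y^X(t),\qquad
{\rm e}^{-\beta}\le\frac{Y^X(t+1)}{RZ^X(t+1)}\le{\rm e}^{\beta}.
\end{equation}
Indeed, $N(t+1)\le k_1:=2n^{1-\eta/2}\log n$. So an edge can be discarded or redirected at time $t+1$ only if its label is at most $k_1$. For a live or new edge this has conditional probability at most $k_1/n$. The first inequality now follows from (F) and Markov's inequality. Given the individuals created at time $t+1$, those of colour $X$ have $\Po(\mu_npZ^X(t+1))$ primary edges. Chebyshev's inequality, and the same bound on labels, give the other two inequalities.

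By \eqref{eq:growth}, $Y^X(t+1)\ge R{\rm e}^{-2\beta}Y^X(t)\ge\sqrt R\,Y^X(t)$. A union bound shows that w.h.p.\ $t_0-t_1\le2\log n/\log R$ and \eqref{eq:growth} holds for all $t_1\le t<t_0$. Summing the values of $Z^X$ then gives
\begin{equation}
\label{eq:NY}
N^X(t)\le(\log n)^{O(1)}\,Y^X(t)\qquad(t_1\le t\le t_0).
\end{equation}
An individual of colour $X$ is created either by a primary edge of colour $X$ or by a child edge of an individual of colour $\Xb$. So $Z^X(t+1)\le Y^X(t)+N^\Xb(t)\log n$. By \eqref{eq:growth} and \eqref{eq:NY}, the ratio $r(t)=Y^X(t)/Y^\Xb(t)$ satisfies
\[
r(t+1)\le{\rm e}^{3\beta}\bigl(r(t)+(\log n)^{O(1)}\bigr).
\]
Hence $r(t_0)\le n^{6\beta/\log R+o(1)}$ for both choices of $X$. Also $\max_XY^X(t_0)\ge n^{1-\eta/2-o(1)}$, by \eqref{eq:NY}. Since $6\beta/\log R<\eta/2$, the lemma follows.
\end{proof}

\begin{lem}
\label{lem:persist}
W.h.p., $Y^X(t+1)\ge Y^X(t)/2$ whenever $N(t+1)\le n/20$ and $Y^X(t)\ge n^{3/4}$.
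\end{lem}

\begin{proof}
Put $u=Y^X(t)+W^X(t+1)-W^X(t)$. At most $u$ individuals of colour $X$ are created at time $t+1$. By \eqref{eq:balance}, $Y^X_j\le2u+O(\Delta)$ throughout the steps at that time. The compensator of $L^X$ increases by at most $2Y^X_{j-1}/n$ at step $j$, and there are at most $n/20$ steps. So $L^X(t+1)-L^X(t)\le u/5+O(\Delta)$. As $Rj/n\le1/10$, a second use of \eqref{eq:balance} gives
\[
Y^X(t+1)\ge u-u/10-u/5-O(\Delta)\ge Y^X(t)/2.
\]
\end{proof}

\begin{lem}
\label{lem:resurge}
There is $\delta\in(0,1/20]$ such that, for every sufficiently small $\eps>0$, there are $h>0$ and $\Lambda<\infty$ with the following property. Let $\eta\in(0,1/4]$ and let $s$ be a stopping time for the epidemic. W.h.p., if $s<\infty$, $N(s)\le\delta n$ and $\min_XY^X(s)\ge n^{1-\eta}$, then
\[
N(s+\lceil\Lambda\eta\log n\rceil)\ge N(s)+hn.
\]
\end{lem}

\begin{proof}
Since $c_Ac_B>1$, the numbers $c_Ab-a$ and $c_Ba-b$ cannot both be non-positive for $a,b\ge0$, unless $a=b=0$. By compactness, their maximum is at least $\gamma(a+b)$ for some $\gamma>0$. Put $k=N(s)$ and $x=k/n$, and choose $X$, at the end of time $s$, so that
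\begin{equation}
\label{eq:choice}
(1+c_X)N^\Xb_k\ge(1+\gamma)k.
\end{equation}
The constants $\delta$, $h\le\delta$, $\Lambda$ and an integer $\ell$ are chosen below.

Call an $X$-route \emph{available} at step $j>k$ if both its edges were live after step $k$, and its cluster
\begin{itemize}
\item has size at most $\ell$,
\item contains no tied individual infected by time $s$, and
\item has no edge that is fired at steps $k+1,\dots,j$ or redirected at steps $k+1,\dots,j-1$.
\end{itemize}
Availability is determined by $\cG_{j-1}$. If $v_j$ has colour $X$, the route $(e,f)$ is available, and $e$ is the only edge of its cluster redirected at step $j$, we say that $v_j$ \emph{claims} $f$. A claimed exit is live after step $j$, and no exit is claimed twice.

For $j\ge k$, let $\cD_j$ consist of the $y:=Y^X_k$ primary edges of colour $X$ that are live after step $k$, together with the undiscarded primary edges of, and the exits claimed by, the individuals of colour $X$ among $v_{k+1},\dots,v_j$. Firing an edge of $\cD_j$ creates an individual of colour $X$ at a step later than $k$.

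We apply \eqref{eq:mart} to the numbers of these primary edges, of claims, and of redirected members of the sets $\cD_j$. We work on the event that these estimates and Lemmas~\ref{lem:basic} and~\ref{lem:routes} hold. Put $s'=s+\lceil\Lambda\eta\log n\rceil$ and suppose, for a contradiction, that $N(s')<k+hn$.

\emph{The size of $\cD_j$.} By Lemma~\ref{lem:basic}(a), $O(hn)$ edges are fired or redirected during $(s,s']$. So $Y_k=O(hn)$ by (F), and $W(s+1)=O((h+x^2)n)$ by \eqref{eq:W}. Every exit of a tied individual infected by time $s$ has been discarded, redirected or fired by time $s+1$. Lemma~\ref{lem:basic}(a) and (d) therefore give $H(s)=O((h+x^2)n)$.

Thus the last two conditions for availability exclude $O((h+x^2)n)$ clusters. By Lemma~\ref{lem:basic}(b), the first excludes $O(n/\ell^2)$ routes. By Lemma~\ref{lem:basic}(b), Lemma~\ref{lem:routes} and \eqref{eq:choice}, the number of available routes at each step $j\in(k,N(s')]$ is at least
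\[
n\bigl((1+\gamma)x-O(\eps x+x^{3/2}+\sqrt h+\ell^{-2})\bigr),
\]
and it is also $O(n)$. If $v_j$ has colour $X$, each available route yields a claim with conditional probability between $(1-2\ell/n)/n$ and $2/n$. The conditional mean number of undiscarded primary edges of $v_j$ is at least $R(1-x-h)$. So the two compensators together increase at such a step by $O(1)$, and by at least
\[
1+\eps+\bigl(\gamma-O(\eps+\sqrt\delta)\bigr)x-O(\sqrt h+\ell^{-2}).
\]
Fix $\delta$, independently of $\eps$, so that the coefficient of $x$ is non-negative for all small $\eps$. Given $\eps$, take $\ell$ large and $h$ small, so that the last display is at least $1+\eps/2$. With $z(t)=N^X(t)-N^X(s)$, we obtain
\begin{equation}
\label{eq:D}
y+(1+\eps/2)z(t)-O(\Delta)\le|\cD_{N(t)}|\le y+O(z(t)+\Delta)\qquad(s\le t\le s').
\end{equation}

\emph{No edge of $\cD_{N(t)}$ is live at the end of time $t+\ell+1$.} For primary edges this follows from (F). Suppose that $v_j$, with $s<T(v_j)\le t$, claims $f$ through the route $(e,f)$. The nodes on the path of the route are owners of $e$ or $f$, or their ancestors. So they are individuals who acquired $\Xb$ by time $s$. In particular, the owner of $e$ has acquired $X$ by time $t+1$.

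Let $w,w'$ be consecutive on the path. Then $T(w')\le T(w)+1$ by (F). Since $w$ is not tied, it can acquire $X$ only at a time $t'\ge T(w)+1\ge T(w')$. In that case $w'$ has acquired $X$ by time $t'+1$. It follows that the owner of $f$ has acquired $X$ by time $t+\ell$. As $f$ is outward $X$-strong, the assertion follows.

\emph{Conclusion.} For $j\le k+hn$, at most $2h|\cD_j|+\Delta$ edges of $\cD_j$ have been redirected by step $j$. Hence, for $s\le t\le s'-\ell-1$,
\[
z(t+\ell+1)\ge|\cD_{N(t)}|-2h|\cD_{N(t+\ell+1)}|-\Delta.
\]
Now use \eqref{eq:D}, note that $\Delta=o(y)$, and decrease $h$ if necessary. This gives
\[
z(t+\ell+1)\ge y/2+(1+\eps/4)z(t).
\]
Take $\Lambda=2(\ell+1)/\log(1+\eps/4)$. By iteration, $z(s')$ is at least a constant multiple of $yn^{2\eta}\ge n^{1+\eta}$, which is impossible for large $n$.
\end{proof}

We can now prove part (a). Let $I=\lceil\delta/h\rceil$ and $\eta_i=\frac14(1+\Lambda)^{i-I}$ for $0\le i\le I$. Let $s_0$ be the time $t_0$ of Lemma~\ref{lem:sync} with $\eta=\eta_0$, and put $s_{i+1}=s_i+\lceil\Lambda\eta_i\log n\rceil$. W.h.p.\ the conclusions of Lemmas~\ref{lem:sync} and~\ref{lem:persist} hold, as does that of Lemma~\ref{lem:resurge} for each pair $(s_i,\eta_i)$.

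Suppose then that there is a joint outbreak and that $N\le\delta n$. Since $\log2<1$, Lemmas~\ref{lem:sync} and~\ref{lem:persist} give $\min_XY^X(s_i)\ge n^{1-\eta_i}$ for every $i\le I$. Lemma~\ref{lem:resurge} then gives $N(s_I)>Ihn\ge\delta n$, a contradiction. So w.h.p.\ a joint outbreak has $N>\delta n$.

In that case put $m=\lfloor\delta n\rfloor$. If $\eps\le\delta/5$, adding \eqref{eq:balance} over $X$ gives
\[
W_m\ge(\delta^2/2-\eps\delta)n-O(\Delta)\ge\delta^2n/4.
\]
The owner of a fired exit has acquired both diseases. By Lemma~\ref{lem:basic}(b), the squares of the numbers of child edges of $v_1,\dots,v_m$ sum to $O(\delta n)$. The Cauchy--Schwarz inequality gives $W_m^2=O(\delta nN_{AB})$. Hence $N_{AB}\ge\tau_0n$, where $\tau_0>0$ does not depend on $\eps$.

\subsection{Proof of Theorem~\ref{thm:main}(b)}
\label{sec:cont}

Assume that $c_Ac_B<1$. In this section $\delta$ is a number in $[\eps,1/2]$, to be chosen at the end, and $m=\lfloor\delta n\rfloor$. Implied constants do not depend on $\eps$ or $\delta$, and $n$ is so large that $\Delta\le\delta^3n$. Suppose that $N\ge m$, and stop the construction after step $m$. Clusters and cross edges are those started or formed by then. Acquisitions of disease are those at times before $T(v_m)$, and $H=H(T(v_m)-1)$. For each acquisition after time $0$, fix one contact that caused it. We derive a contradiction on the event that Lemmas~\ref{lem:basic} and~\ref{lem:routes}, and the instances of \eqref{eq:mart} used below, all hold.

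\begin{lem}
\label{lem:trace}
Suppose that an individual $w$ of colour $\Xb$ acquires $X$ and is not tied. Then $X$ passed along a cross edge to some $v$ in the cluster of $w$, and from there along the tree path from $v$ to $w$.
\end{lem}

\begin{proof}
Trace the infection back from $w$ for as long as it came along fired links, and let $v$ be the individual reached. A fired primary edge of colour $\Xb$ that transmits $X$ is a link. So $v$ is the root, or it acquired $X$ along a cross edge or a fired exit.

In the last case the exit is not owned by $v$, since an exit of $v$ is fired only after $v$ acquires $X$. So it joins $v$ to its parent $u$, who has colour $X$. By (F), $v$ acquired $X$ at time $T(u)+1\le T(v)$, and hence $v$ is tied.

Thus, unless it acquired $X$ along a cross edge, $v$ is tied and is the top of its cluster. The path from $v$ to $w$ then descends along primary edges, and by (F) every individual on it is tied. This contradicts the assumption on $w$.
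\end{proof}

\paragraph{Step 1: few clusters meet two cross edges.}
Let $d(\cC)$ be the number of ends of cross edges at individuals of $\cC$. We show that
\begin{equation}
\label{eq:d}
\sum_\cC d(\cC)|\cC|^2=O(\delta^2n),\qquad\sum_\cC d(\cC)\bigl(d(\cC)-1\bigr)=O(\delta^3n).
\end{equation}
Let $\cC_j$ be the cluster of $v_j$, and let $g_j(\cC)$ be the number of ends that $\cC$ gains at step $j$. Condition on $\cG_{j-1}$. For $\cC\ne\cC_j$, the variable $g_j(\cC)$ is binomial with mean at most $2|\cC|/n$. The variable $g_j(\cC_j)$ is a sum of independent indicators, one for each of the $O(\delta n)$ live edges, in which the edges of $\cC_j$ count twice. Its mean is $O(\delta)$ and its second factorial moment is $O(\delta^2+|\cC_j|/n)$.

The first sum in \eqref{eq:d} therefore has compensator at most
\[
\sum_{j\le m}\Bigl(\frac2n\sum_\cC|\cC|^3+O(\delta)|\cC_j|^2\Bigr)=O(\delta^2n),
\]
because $\sum_j|\cC_j|^2\le\sum_\cC|\cC|^3=O(\delta n)$. When $d$ increases by $g$, the quantity $d(d-1)$ increases by $2dg+g(g-1)$. So the second sum has compensator at most
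\[
\sum_{j\le m}\Bigl(\frac4n\sum_\cC d(\cC)|\cC|+\frac4{n^2}\sum_\cC|\cC|^2+O\bigl(\delta d(\cC_j)+\delta^2+|\cC_j|/n\bigr)\Bigr)=O(\delta^3n),
\]
because $\sum_jd(\cC_j)\le\sum_\cC d(\cC)|\cC|=O(\delta^2n)$. This proves \eqref{eq:d}.

\paragraph{Step 2: generations are small.}
Let $J$ be the number of tied individuals who acquired a disease along a cross edge. Any other tied individual, except the root, acquired both diseases from a tied parent along a double edge. By Lemma~\ref{lem:basic}(d), $H\le1+J+\theta H+O(\Delta)$. By \eqref{eq:theta} and the choice of $\eps_0$, $\theta$ is bounded away from $1$, so
\begin{equation}
\label{eq:H}
H=O(J+\Delta).
\end{equation}
There are $O(\delta^2n)$ cross edges, so $H=O(\delta^2n)$. By Lemma~\ref{lem:trace}, the owner of a fired exit is tied or lies in a cluster with $d(\cC)\ge1$. Lemma~\ref{lem:basic}(d) and \eqref{eq:d} give $W_m=O(\delta^2n)$. Since $\eps\le\delta$, \eqref{eq:balance} now gives
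\begin{equation}
\label{eq:Y}
\max_{k\le m}Y_k=O(\delta^2n).
\end{equation}

At most $Y(t-1)+W_m=O(\delta^2n)$ of the first $m$ individuals are created at any one time $t\ge1$. Call a cross edge between $u$ and $v$ \emph{recent} if $|T(u)-T(v)|\le1$. By Lemma~\ref{lem:basic}(a), at each step only $O(\delta^2n)$ live edges could become recent cross edges. By \eqref{eq:mart}, there are $O(\delta^3n)$ recent cross edges.

\paragraph{Step 3: almost all fired exits come from routes.}
Call a cross edge \emph{regular} if it is not recent and each of its ends lies in a cluster with $d(\cC)=1$. By Steps 1 and 2, all but $O(\delta^3n)$ cross edges are regular. We claim that if $v$ acquires $X$ from $u$ along a regular cross edge, then
\begin{equation}
\label{eq:reg}
u\text{ acquired $X$ at time }T(u),\quad\text{and}\quad T(v)\le T(u)-2.
\end{equation}
If $u$ acquired $X$ later than $T(u)$, then it has colour $\Xb$ and is not tied. By Lemma~\ref{lem:trace}, its infection entered its cluster along a cross edge. The only such edge is the given one, so $v$ had $X$ before $u$, which is impossible. Hence $v$ acquires $X$ at time $T(u)+1\ge T(v)$. As the edge is not recent, \eqref{eq:reg} follows.

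In particular, such a $v$ is not tied. So $J=O(\delta^3n)$, and $H=O(\delta^3n)$ by \eqref{eq:H}. Call a cross edge \emph{bad} if it is not regular or has a tied end. Each individual meets at most one regular cross edge, so $O(\delta^3n)$ cross edges are bad. By \eqref{eq:d} and the Cauchy--Schwarz inequality, the clusters that meet a bad edge have total size $O(\delta^{5/2}n)$. The tied individuals have $O(\delta^3n)$ child edges.

Let $f$ be a fired exit whose owner has colour $\Xb$, is not tied, and lies in a cluster that meets no bad edge. By Lemma~\ref{lem:trace}, $X$ entered this cluster along a cross edge $e$, say from $u$ to $v$, and followed the tree path to the owner of $f$. Since $u$ is not tied, \eqref{eq:reg} shows that it has colour $X$. It also shows that $e$ is a child edge of $v$ that was redirected to $u$ after time $T(v)+1$. So $e$ is spare, by (F), and $(e,f)$ is an $X$-route.

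Thus $W^X_m$ is at most $O(\delta^{5/2}n)$ plus the number of $X$-routes whose first edge is redirected to an individual of colour $X$. The compensator of this number is at most $\sum_{j\le m:X}M^X_{j-1}/(n-j+1)$. By Lemma~\ref{lem:routes} and \eqref{eq:Y},
\begin{equation}
\label{eq:Wsharp}
W^X_m\le\frac{1+c_X}{n}\sum_{j\le m:X}N^\Xb_j+O(\delta^{5/2}n).
\end{equation}

\paragraph{Step 4: eliminating the order of infections.}
Substitute \eqref{eq:Wsharp} into \eqref{eq:balance}, and use $R\ge1$ and $j=N^X_j+N^\Xb_j$. This gives
\[
0\le\eps N^X_m-\frac{(N^X_m)^2}{2n}+\frac{c_X}{n}\sum_{j\le m:X}N^\Xb_j+O(\delta^{5/2}n)\qquad(X=A,B).
\]
Counting each pair of individuals of different colours at the later of the two, we have
\[
\sum_{j\le m:A}N^B_j+\sum_{j\le m:B}N^A_j=N^A_mN^B_m.
\]
Multiply the inequality for $X$ by $c_\Xb/n$ and add over $X$. With $a=N^A_m/n$ and $b=N^B_m/n$,
\[
0\le\eps(c_Ba+c_Ab)-\tfrac12(c_Ba^2+c_Ab^2)+c_Ac_B\,ab+O(\delta^{5/2}).
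\]
Now $c_Ac_B\,ab\le\frac12\sqrt{c_Ac_B}\,(c_Ba^2+c_Ab^2)$, where $\sqrt{c_Ac_B}<1$, and $a+b=m/n$. So there are positive constants $C_1,C_2,C_3$, depending only on $\mu,q_A,q_B$, such that
\[
0\le C_1\eps\delta-C_2\delta^2+C_3\delta^{5/2}.
\]
For $\delta=(1+2C_1/C_2)\eps$ and all sufficiently small $\eps$, the right-hand side is negative. Hence $N<\delta n$ w.h.p. Since $\eps=\mu(p-p_c)$, this proves part (b).

\section{Concluding comments}
\label{sec:conc}

We have proved that two cooperating SIR diseases on an \ER\ graph undergo a hybrid transition when $c_Ac_B>1$ and a continuous one when $c_Ac_B<1$. The threshold and the outbreak probability are determined by the branching process near the initial infective. The type of transition is determined later, by the passage of each disease through the transmission tree of the other.

Three questions are not answered here. The boundary case $c_Ac_B=1$ requires the terms of order $\delta^3$ that Section~\ref{sec:cont} neglects. We bound the final size but do not identify its limit, which may depend on the random delay between the diseases. Finally, the proofs use discrete time and Poisson degrees. We expect similar criteria for the continuous-time model of \citet{MLBY26} and for graphs with given degrees.

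\end{document}
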